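\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\1{\mathbf{1}}
\def\cc{\underline{c}}
\def\OP{O_{\P}}
\def\oP{o_{\P}}
\def\loi{\stackrel{\mathcal L}{\longrightarrow}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{\bf Estimating LARCH processes faster than $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known estimators for parametric LARCH$(\infty)$ processes converge at rate $\sqrt n$ at best. When the noise has a positive density, the volatility crosses zero and a much faster rate is possible. For GLARCH$(p,q)$ processes, and more generally for rapidly decreasing coefficients, we estimate every parameter except one scale factor at rate $n$, assuming only second moments. For GLARCH$(p,q)$ processes this rate is optimal. In the long memory model $a_j=c\,j^{d-1}$ we estimate $d$ at rate $n/\log^2 n$, $c$ at rate $\sqrt n$ and the intercept at rate $n^{1/2-d}$. The last exponent cannot be improved in general, which disproves the long memory case of a central limit theorem of Bardet (2024).
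\end{abstract}

\section{Introduction}
A LARCH$(\infty)$ process, in the sense of Robinson (1991), is a stationary solution of
\begin{equation}\label{larch}
X_t=\xi_t\,M_t,\qquad M_t=a_0+\sum_{j=1}^\infty a_j\,X_{t-j},\qquad t\in\Z,
\end{equation}
where $(\xi_t)$ is a centered i.i.d.\ sequence. Its existence, long memory and leverage properties are established in Giraitis {\it et al.} (2000, 2004). We study the estimation of a finite dimensional parameter governing $(a_j)$ from $(X_1,\ldots,X_n)$.

The volatility $M_t$ can be arbitrarily close to $0$, and for this reason the Gaussian quasi-maximum likelihood estimator is in general inconsistent (Francq and Zako\"ian, 2010). Earlier methods limit the influence of the small values of $M_t$. Francq and Zako\"ian (2010) use weighted least squares, while Beran and Sch\"utzner (2009) and Truquet (2014) smooth the quasi-likelihood. They obtain the rate $\sqrt n$ under short memory. For $a_j=c\,j^{d-1}$ with $0<d<1/2$, Beran and Sch\"utzner reach the rate $n^{1/2-d}$ and ask how far it can be improved. Bardet (2024) applies least squares to $|X_t|$. His Theorem 3.1 states asymptotic normality at rate $\sqrt n$ under a fourth moment condition, for both short and long memory. We know of no faster rate in the literature, although Beran and Sch\"utzner (2009, Remark 3) notice that their asymptotic variance can vanish with the smoothing parameter.

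Our starting point is that the small values of $M_t$ are the most informative ones. If $M_t$ has a positive density at $0$, then $\min_{t\le n}|M_t|$ is typically of order $1/n$, and the corresponding observations locate the hyperplane $\{M_t=0\}$ with this precision. This leaves only a common factor of the $a_j$ undetermined. We prove the following results, under second order stationarity and with $a_1\ne0$.
\begin{enumerate}
\item If the noise has a positive density and the $a_j$ decrease fast enough, the ratios $a_j/a_1$ are estimated at rate $n$. Throughout the short memory range, the asymptotic covariance at scale $\sqrt n$ has rank one and is dominated by that of Bardet's estimator (Theorem \ref{short}).
\item Under long memory the unobserved past acts as a smooth trend in $M_t$. We estimate this trend with the parameters and lose only a factor $\log^2n$, except for the intercept (Theorem \ref{long}).
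\item For GLARCH$(p,q)$ processes our rates are optimal (Theorem \ref{lowshort}).
\item Under long memory, with bounded noise and small $c$, no estimator of $a_0$ converges at rate $n^{1/2-d+\varepsilon}$, even if everything else is known (Theorem \ref{lowlong}). Hence the long memory case of Bardet's theorem is false as stated.
\end{enumerate}

Several tools are borrowed. The absolute deviation contrast on the logarithmic scale is due to Peng and Yao (2003), who obtain the rate $\sqrt n$ for GARCH processes. Self-weighting appears in Ling (2007) and Francq and Zako\"ian (2010), and discretised estimators go back to Le Cam (1986). The rate $n$ is familiar in other non-regular problems (Ibragimov and Has'minskii, 1981; Chan, 1993). The proof of Theorem \ref{lowlong} uses the link between LARCH and integrated ARCH$(\infty)$ equations found by Giraitis {\it et al.} (2018).

Section \ref{Sec2} describes the models, Section \ref{Sec3} gives the estimator and the results, and Section \ref{Proofs} contains the proofs.

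\section{LARCH$(\infty)$ processes}\label{Sec2}
We write $|\cdot|$ for the Euclidean norm, $\|Z\|_p=(\E|Z|^p)^{1/p}$ and $\F_t=\sigma(\xi_s,\,s\le t)$. The noise always satisfies the first assumption below. The other two are used only where stated.

\medskip\noindent{\bf Assumption A:} The $\xi_t$ are i.i.d.\ and centered, with $\E|\xi_0|=1$ and $\sigma_\xi^2=\E\xi_0^2<\infty$. They have a continuous density $f$ with $\sup_x(1+|x|)f(x)<\infty$, and $f(\mu)+f(-\mu)>0$ at the median $\mu$ of $|\xi_0|$.

\medskip\noindent{\bf Assumption A$^+$:} Assumption A holds and $f>0$ on $\R$.

\medskip\noindent{\bf Assumption F:} $\sqrt f$ is absolutely continuous and $\int(1+x^2)\,\big((\sqrt f)'(x)\big)^2dx<\infty$.

\medskip
Normalised Gaussian laws, and Student laws with more than two degrees of freedom, satisfy all three. The density $f$ is unknown and need not be symmetric.

We suppose that $a_0>0$ and $a_1\neq0$, and we factor out $a_1$:
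\begin{equation}\label{param}
a_0=a_1\alpha,\qquad a_j=a_1\,b_j(\beta)\quad(j\ge1),\qquad b_1\equiv1 .
\end{equation}
The parameter is $\theta=(a_1,\gamma)$ with $\gamma=(\alpha,\beta)\in\mathcal A\times\mathcal B$. Here $\mathcal A$ is a compact interval, $\mathcal B\subset\R^\ell$ is a compact box with non-empty interior ($\ell=0$ is allowed), and the functions $b_j$ are known. The true value $\theta^*$ is such that $\alpha^*$ is interior to $\mathcal A$, the number $s^*=\log(\mu|a_1^*|)$ lies in a known compact interval $\mathcal S$ of positive length, and
\begin{equation}\label{stat}
\sigma_\xi^2\sum_{j\ge1}a_j^2(\theta^*)<1 .
\end{equation}
Under \eqref{stat}, equation \eqref{larch} has a unique causal, square integrable, stationary solution. It is given by a Volterra series and is ergodic (Giraitis {\it et al.}, 2004; Beran and Sch\"utzner, 2009, Proposition 1). The $X_t$ are martingale differences, and we put $\sigma_X^2=\E X_0^2$.

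\medskip\noindent{\bf Assumption C:} The $b_j$ belong to $\mathcal C^{\ell+2}(\mathcal B)$. For some $\overline d<1/2$, they and their derivatives up to order $\ell+2$ are $O(j^{\overline d-1})$ uniformly on $\mathcal B$.

\medskip\noindent{\bf Assumption Id:} If $\beta\ne\beta^*$ then $b_j(\beta)\neq b_j(\beta^*)$ for some $j$. If $v\in\R^\ell\setminus\{0\}$ then $v\cdot\partial_\beta b_j(\beta^*)\ne0$ for some $j$.

\medskip
These correspond to the smoothness, identifiability and non-degeneracy conditions of Bardet (2024). For long memory we add a condition on the true coefficients only.

\medskip\noindent{\bf Assumption T:} $b_j(\beta^*)=\varphi(j)+O(j^{-3/2})$, where $\varphi$ is analytic on $\{\Re z>1\}$, real on $(1,\infty)$, and $|\varphi(z)|\le C|z|^{d-1}$ for some $d<1/2$.

\medskip
The three usual families are of the form \eqref{param}.
\begin{enumerate}
\item For a LARCH$(p)$ process, $\beta=(a_2/a_1,\ldots,a_p/a_1)$. Assumptions C and Id are immediate.
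\item For a GLARCH$(p,q)$ process, $M_t=c_0+\sum_{i=1}^pc_iX_{t-i}+\sum_{j=1}^qd_jM_{t-j}$. Put $P(z)=1-\sum d_jz^j$ and $Q(z)=\sum_{i=1}^p(c_i/c_1)z^{i-1}$. Then $a_1=c_1$, $\alpha=c_0/(c_1P(1))$, $\beta=(c_2/c_1,\ldots,c_p/c_1,d_1,\ldots,d_q)$ and $\sum b_jz^j=zQ(z)/P(z)$. We always take $\mathcal B$ such that $P$ has no zero in the closed unit disc. The $b_j$ and their derivatives then decrease exponentially, so C holds. Assumption Id holds if the true $P,Q$ are coprime and $\deg P=q$ or $\deg Q=p-1$. Indeed, $\tilde QP=Q\tilde P$ with $\deg\tilde P\le q$ and $\deg\tilde Q\le p-1$ then forces $(\tilde P,\tilde Q)$ to be a constant multiple of $(P,Q)$.
\item For the long memory model of Beran and Sch\"utzner (2009),
\begin{equation}\label{BS}
a_j=c\,j^{d-1}\quad(j\ge1),
\end{equation}
we have $a_1=c$, $\alpha=a_0/c$ and $\beta=d$. Assumptions C, Id and T hold if $\mathcal B\subset(-\infty,1/2)$.
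\end{enumerate}

\section{A faster estimator of LARCH parameters}\label{Sec3}
\subsection{Definition of the estimator}
The estimator uses a set of times $I_n$ and a finite set $\mathcal P_n$ of candidate intercepts. It has two versions.
\begin{itemize}
\item {\it Constant intercept.} $I_n=\{2,\ldots,n\}$, and $\mathcal P_n$ consists of the constants in $\mathcal A\cap n^{-1}\Z$.
\item {\it Polynomial intercept.} Fix $\kappa\in(0,1)$, and let $I_n=\Z\cap(\kappa n,n]$ and $m=\lceil\kappa^{-1}\log n\rceil$. Let $T_i$ be the Chebyshev polynomials transported affinely from $[-1,1]$ to $[\kappa n,n]$. Then $\mathcal P_n$ consists of the polynomials $\sum_{i=0}^mp_iT_i$ with all $p_i\in n^{-1}\Z$, $p_0\in\mathcal A$ and $\sum_{i\ge1}|p_i|\le1$.
\end{itemize}
Put $\widetilde U_t(\beta)=\sum_{j=2}^{t-1}b_j(\beta)X_{t-j}$ and $w_t=|X_{t-1}|\wedge1$. Let $\widehat\vartheta_n=(\widehat s_n,\widehat p_n,\widehat\beta_n)$ minimise
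\begin{equation}\label{contrast}
L_n(s,p,\beta)=\sum_{t\in I_n}w_t\,\Big|\log|X_t|-s-\log\big|X_{t-1}+p(t)+\widetilde U_t(\beta)\big|\Big|
\end{equation}
over the finite grid $\mathcal G_n=(\mathcal S\cap n^{-1/2}\Z)\times\mathcal P_n\times(\mathcal B\cap n^{-1}\Z^\ell)$. With $\widehat S_t=X_{t-1}+\widehat p_n(t)+\widetilde U_t(\widehat\beta_n)$ and $h=1/\log n$, define
\begin{equation}\label{scale}
\widehat\alpha_n=\widehat p_n(n),\qquad
\widehat a_{1,n}=\mathrm{sgn}(\widehat\alpha_n)\,\frac{\sum_{t\in I_n}|X_t|/(|\widehat S_t|\vee h)}{\sum_{t\in I_n}|\widehat S_t|/(|\widehat S_t|\vee h)} .
\end{equation}
Finally $\widehat\gamma_n=(\widehat\alpha_n,\widehat\beta_n)$ and $\widehat\theta_n=(\widehat a_{1,n},\widehat\gamma_n)$.

\subsection{Rates of convergence and asymptotic normality}
\begin{theo}\label{short}
Assume A$^+$, C and Id, and let $d<1/2$ be such that $b_j(\beta^*)=O(j^{d-1})$. The estimator with constant intercept satisfies
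$$
\widehat\gamma_n-\gamma^*=\OP(r_n),\qquad r_n=\frac1n\sum_{t=1}^nt^{d-1/2}.
$$
In particular $n(\widehat\gamma_n-\gamma^*)=\OP(1)$ if $d<-1/2$, which covers LARCH$(p)$ and GLARCH$(p,q)$ processes. For every $d<0$, with $\tau=(a_1^*,0,\ldots,0)^\top$,
\begin{equation}\label{CLT}
\sqrt n\,(\widehat\theta_n-\theta^*)\loi\mathcal N\big(0,(\sigma_\xi^2-1)\,\tau\tau^\top\big).
\end{equation}
\end{theo}

\begin{remark}
The covariance in Bardet (2024) is $(\sigma_\xi^2-1)\Gamma_1^{-1}\Gamma_2\Gamma_1^{-1}$, where $\Gamma_1=\E[\partial_\theta M_0\,\partial_\theta M_0^\top]$ and $\Gamma_2=\E[M_0^2\,\partial_\theta M_0\,\partial_\theta M_0^\top]$. Since $M_0=\tau\cdot\partial_\theta M_0$, the vector $V=\Gamma_1^{-1}M_0\,\partial_\theta M_0$ has mean $\tau$. Therefore
$$\Gamma_1^{-1}\Gamma_2\Gamma_1^{-1}=\tau\tau^\top+\mathrm{Cov}(V),$$
and \eqref{CLT} removes the whole term $\mathrm{Cov}(V)$. What remains is the variance of $n^{-1}\sum|a_1^*\xi_t|$, the natural estimator when $\gamma^*$ is known. We do not need symmetry, $\E\xi_0^4<\infty$, or the stronger condition $\|\xi_0\|_4^4\sum a_j^4+6\sigma_\xi^2\sum a_j^2<1$ used there.

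On the other hand we assume $a_1^*\ne0$ and A$^+$. Some condition like A$^+$ is necessary. For a LARCH$(1)$ process with $|a_1|\sup|\xi_0|<1/2$, the volatility is bounded away from $0$, and under F the argument of Theorem \ref{lowshort} shows that $\sqrt n$ cannot be beaten.
\end{remark}

Under long memory $r_n$ is of order $n^{d-1/2}$. The loss comes from the unobserved term
$$R_t=\sum_{j\ge t}b_j(\beta^*)X_{t-j},$$
which the polynomial intercept absorbs.

\begin{theo}\label{long}
Assume A, C, Id and T. Put $\nu=1$ if A$^+$ holds and $\nu=2$ otherwise. For every $\varepsilon>0$, the estimator with polynomial intercept satisfies
\begin{align*}
\widehat\beta_n-\beta^*&=\OP\big((\log^2n/n)^{1/\nu}\big),\qquad
\widehat\alpha_n-\alpha^*=R_n+\OP(n^{-1/\nu+\varepsilon}),\\
\frac{\widehat a_{1,n}}{a_1^*}-1&=\frac1{|I_n|}\sum_{t\in I_n}(|\xi_t|-1)+\oP(n^{-1/2})+\OP(n^{-1/\nu+\varepsilon}).
\end{align*}
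\end{theo}

\begin{cor}\label{corBS}
Consider model \eqref{BS} with $0<d^*<1/2$. Use the polynomial intercept, and put $\widehat d_n=\widehat\beta_n$, $\widehat c_n=\widehat a_{1,n}$ and $\widehat a_{0,n}=\widehat c_n\widehat\alpha_n$. Under A,
$$
n^{1/2-d^*}(\widehat a_{0,n}-a_0^*)\loi\mathcal N\Big(0,\frac{c^{*2}\sigma_X^2}{1-2d^*}\Big).
$$
Under A$^+$, in addition,
$$
\widehat d_n-d^*=\OP\Big(\frac{\log^2n}n\Big)\qquad\mbox{and}\qquad\sqrt n\,(\widehat c_n-c^*)\loi\mathcal N\Big(0,\frac{c^{*2}(\sigma_\xi^2-1)}{1-\kappa}\Big).
$$
\end{cor}

\subsection{Lower bounds}
Let $\P_\theta^n$ be the law of $(X_1,\ldots,X_n)$ for a fixed noise distribution, and let $d_{TV}$ be the total variation distance.

\begin{theo}\label{lowshort}
Consider a GLARCH$(p,q)$ model, $q\ge0$, under A and F. If $\theta_n=(a_{1,n},\gamma_n)$ satisfies $\sqrt n(a_{1,n}-a_1^*)\to0$ and $n(\gamma_n-\gamma^*)\to0$, then $d_{TV}(\P^n_{\theta_n},\P^n_{\theta^*})\to0$.
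\end{theo}

\begin{theo}\label{lowlong}
Assume A and F, and suppose that $\xi_0$ is bounded. For every $d\in(0,1/2)$ there is $\overline c>0$ with the following property. In model \eqref{BS} with $0<|c|<\overline c$, let $\P^n_a$ be the law of the sample when $a_0=a$. If $a>0$ and $a_n-a=O(n^{d-1/2-\varepsilon})$ for some $\varepsilon>0$, then $d_{TV}(\P^n_{a_n},\P^n_a)\to0$.
\end{theo}

\begin{cor}\label{corlow}
The following holds for every sequence of estimators, even if it depends on $f$.
\begin{enumerate}
\item In Theorem \ref{lowshort}, let $v_n/n\to\infty$. The set of $\theta$ at which some coordinate of $v_n(\widehat\gamma_n-\gamma)$ is tight has Lebesgue measure zero. The same is true of $v_n(\widehat a_{1,n}-a_1)$ if $v_n/\sqrt n\to\infty$.
\item In Theorem \ref{lowlong}, let $c,d$ be known and $\varepsilon>0$. The set of $a_0$ at which $n^{1/2-d+\varepsilon}(\widehat a_{0,n}-a_0)$ is tight has Lebesgue measure zero.
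\end{enumerate}
\end{cor}

\begin{remark}
Take $f(x)=A^{-1}\cos^2(\pi x/2A)$ on $[-A,A]$, with $A$ chosen so that $\E|\xi_0|=1$, and take $c\neq0$ small. Theorem 3.1 and Corollary 3.8 of Bardet (2024) then assert $\sqrt n$-consistency for all $a_0$ in an interval. This contradicts Corollary \ref{corlow} for every $d\in(0,1/2)$. The gap is in part 2 of his proof. With $\widetilde M_t$ the volatility computed from the finite past, the residual $|X_t|-|\widetilde M_t|$ is treated there as $(|\xi_t|-1)|\widetilde M_t|$. The omitted term contributes a multiple of $n^{-1/2}\sum_tR_t$, of order $n^d$, to the score for $a_0$. Beran and Sch\"utzner (2009, Section 3.2) point out the same obstruction for their own estimator.
\end{remark}

\begin{remark}
Some questions remain open. In model \eqref{BS} we have no matching lower bound for $d$, and we do not know whether the factor $\log^2n$ is needed. Theorem \ref{lowlong} is not proved for unbounded noise. We also give no limit law for $n(\widehat\gamma_n-\gamma^*)$, and we do not study the numerical minimisation of the non-convex contrast \eqref{contrast}.
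\end{remark}

\section{Proofs}\label{Proofs}
The letters $C$ and $\cc$ denote positive constants that do not depend on $n$ and may change from line to line. We write
$$
M_t=a_1^*S_t,\qquad S_t=X_{t-1}+U_t,\qquad U_t=\alpha^*+\sum_{j\ge2}b_j(\beta^*)X_{t-j}.
$$
Both $U_t$ and $M_{t-1}$ are $\F_{t-2}$-measurable. For $t\ge2$ we have $U_t=\alpha^*+R_t+\widetilde U_t(\beta^*)$.

\subsection{Preliminary lemmas}
\begin{lem}\label{basic}
Assume A and C.
\begin{enumerate}
\item Almost surely $M_t\ne0$ and $U_t\ne0$. Given $\F_{t-2}$, the variable $X_{t-1}$ has the density
\begin{equation}\label{dens}
g_t(x)=\frac1{|M_{t-1}|}f\Big(\frac x{M_{t-1}}\Big)\le\frac C{|M_{t-1}|+|x|}.
\end{equation}
\item The series $\sum_{j\ge2}b_j(\cdot)X_{t-j}$ defines a stationary ergodic sequence in $\mathcal C^1(\mathcal B)$. Its $\mathcal C^1$ distance to $\widetilde U_t$ has $\mathbb L^2$ norm $O(t^{\overline d-1/2})$. In particular $Z_t=\sup_{\mathcal B}|\partial_\beta\widetilde U_t|$ satisfies $\sup_t\|Z_t\|_2<\infty$.
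\end{enumerate}
\end{lem}
\begin{proof}
1. We have $M_t=a_1^*(\xi_{t-1}M_{t-1}+U_t)$ and $\xi_{t-1}$ has no atom, so $\{M_t=0\}\subset\{M_{t-1}=0\}$ a.s. By stationarity these events coincide a.s., and by ergodicity they have probability $0$ or $1$. As $\E M_t=a_0^*>0$, the probability is $0$. Formula \eqref{dens} follows. If $U_t$ is not the constant $\alpha^*\ne0$, let $j\ge2$ be its first lag with a non-zero coefficient. Then $U_t$ has a density given $\F_{t-j-1}$.

2. In the Sobolev space $H=H^{\ell+2}(\mathcal B)$, orthogonality gives
$$\E\Big\|\sum_{j\ge k}b_jX_{t-j}\Big\|_H^2=\sigma_X^2\sum_{j\ge k}\|b_j\|_H^2\le Ck^{2\overline d-1}.$$
The space $H$ embeds continuously in $\mathcal C^1(\mathcal B)$.
\end{proof}

For $\vartheta=(s,p,\beta)\in\mathcal G_n$, put $z=s-s^*$, $e_t=\log(|\xi_t|/\mu)$ and
$$
D_t=p(t)-\alpha^*-R_t+\widetilde U_t(\beta)-\widetilde U_t(\beta^*),\qquad\delta_t=z+\log|1+D_t/S_t| .
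$$
Thus $z$ is bounded, $D_t$ is $\F_{t-2}$-measurable and $\delta_t$ is $\F_{t-1}$-measurable. Minimising $L_n$ is the same as minimising
$$
\mathcal L_n(\vartheta)=\sum_{t\in I_n}\Delta_t,\qquad\Delta_t=w_t\big(|e_t-\delta_t|-|e_t|\big).
$$
For $K>1$ let $G_t$ be the event that $|M_{t-1}|$ and $|U_t|$ both lie in $[1/K,K]$. It belongs to $\F_{t-2}$, and $\P(G_t)\to1$ as $K\to\infty$. Constants may depend on $K$ from now on. Finally, with $\nu$ as in Theorem \ref{long}, set
$$
J_n(\vartheta)=\sum_{t\in I_n}\1_{G_t}\big(z^2+(|D_t|\wedge1)^\nu\big).
$$

The next lemma is the source of the fast rate: the bounds are linear in $|D_t|$ under A$^+$.

\begin{lem}\label{drift}
Under A and C, for all $\vartheta\in\mathcal G_n$ and $t\in I_n$,
$$
\E[w_t\delta_t^2\,|\,\F_{t-2}]\le C(z^2+|D_t|),\qquad
\E[w_t(\delta_t^2\wedge1)\,|\,\F_{t-2}]\ge\cc\,\1_{G_t}\big(z^2+(|D_t|\wedge1)^\nu\big).
$$
\end{lem}
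\begin{proof}
Write $D=D_t$ and $\delta(y)=z+\log|1+D/y|$. The two conditional expectations are the integrals of $\delta^2(y)$ and $\delta^2(y)\wedge1$ against the function
$$\overline g(y)=(|y-U_t|\wedge1)\,g_t(y-U_t).$$
By \eqref{dens}, $\overline g\le C$, and $\int\overline g\le1$. By scaling, $\int\log^2|1+D/y|\,dy=C|D|$. This proves the upper bound.

The density $f$ is bounded below on some compact interval not containing $0$. Hence, on $G_t$, we have $\overline g\ge\cc$ on an interval $I\subset[-C,C]$ of length at least $\cc$. Consider the quadratic polynomial
$$y^2(e^{2\delta(y)}-1)=e^{2z}(y+D)^2-y^2 .$$
Its two leading coefficients are $e^{2z}-1$ and $2e^{2z}D$, so its supremum norm on $I$ is at least $\cc(|z|+|D|)$. By the Remez inequality \eqref{remez} below, it exceeds a fixed fraction of this norm on half of $I$. There $|\delta(y)|\wedge1\ge\cc(|z|+|D|\wedge1)$. This gives the lower bound with $\nu=2$.

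Under A$^+$ and on $G_t$, we also have $\overline g(y)\ge\cc$ for $|y|\le1/(2K)$. Let $z_0$ be an upper bound for $|z|$. If $y$ has the sign of $D$ and $|y|\le|D|e^{-z_0-1}$, then $\delta(y)\ge1$. So the integral is at least $\cc(|D|\wedge1)$. Averaging the two lower bounds gives the case $\nu=1$.
\end{proof}

We have used, and will use again, two classical inequalities (Borwein and Erd\'elyi, 1995, Chapter 5). Let $q$ be a polynomial of degree at most $m$ on an interval $I$. Markov's inequality states that $\sup_I|q'|\le2m^2|I|^{-1}\sup_I|q|$. The Remez inequality implies that, if $|q|\le u$ on a subset of $I$ of measure at least $(1-\eta)|I|$, then
\begin{equation}\label{remez}
\sup_I|q|\le\Big(\frac{1+\sqrt\eta}{1-\sqrt\eta}\Big)^mu .
\end{equation}

\begin{lem}\label{expo}
Assume A and C.
\begin{enumerate}
\item There are $\lambda,\cc>0$ such that $\E\exp\big(-\lambda\mathcal L_n(\vartheta)+\cc J_n(\vartheta)\big)\le1$ for all $\vartheta\in\mathcal G_n$.
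\item Let $\Omega_0\in\F_0$ and let $\vartheta^\circ\in\mathcal G_n$ be $\F_0$-measurable, with associated quantities $z^\circ,D^\circ_t$. Then
$$\E[\1_{\Omega_0}|\mathcal L_n(\vartheta^\circ)|]\le C+C\sum_{t\in I_n}\E\big[\1_{\Omega_0}((z^\circ)^2+|D_t^\circ|)\big].$$
\end{enumerate}
\end{lem}
\begin{proof}
The variable $e=e_0$ has median $0$ and a bounded continuous density which is positive at $0$. Also $\E\exp(|e|/2)<\infty$, because $f$ is bounded and $\E|\xi_0|<\infty$. For real $\delta$ let $\Delta(\delta)=|e-\delta|-|e|$. Then $|\Delta(\delta)|\le|\delta|$ and $\E\Delta(\delta)=\int_0^\delta(2\P(e\le x)-1)\,dx$, so
\begin{equation}\label{mean}
\cc\,(\delta^2\wedge|\delta|)\le\E\Delta(\delta)\le C\delta^2 .
\end{equation}

1. Let $\delta_0=1+4\log\E\exp(|e|/2)$ and $0<\lambda\le1/4$. If $|\delta|>\delta_0$, then $\Delta(\delta)\ge\delta_0-2|e|$, and Jensen's inequality gives $\E\exp(-\lambda\Delta(\delta))\le\exp(-\lambda)$. If $|\delta|\le\delta_0$, a Taylor expansion and \eqref{mean} give $\E\exp(-\lambda\Delta(\delta))\le1-\cc\lambda\delta^2+C\lambda^2\delta^2$. So for a small fixed $\lambda$ we have $\E\exp(-\lambda\Delta(\delta))\le1-\cc(\delta^2\wedge1)$ for all $\delta$. As $w_t\in[0,1]$, convexity yields
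$$\E[\exp(-\lambda\Delta_t)\,|\,\F_{t-1}]\le1-\cc\,w_t(\delta_t^2\wedge1).$$
By Lemma \ref{drift}, the variable $\exp\{-\lambda\Delta_t+\cc\1_{G_t}(z^2+(|D_t|\wedge1)^\nu)\}$ has conditional mean at most $1$ given $\F_{t-2}$. The product of these variables over even $t\in I_n$ therefore has mean at most $1$, and so has the product over odd $t$. The Cauchy--Schwarz inequality concludes, after halving $\lambda$ and $\cc$.

2. By \eqref{mean}, $0\le\E[\Delta_t|\F_{t-1}]\le Cw_t\delta_t^2$. Moreover $\Delta_t^2\le w_t\delta_t^2$. Split $\mathcal L_n(\vartheta^\circ)$ into its compensator and a martingale. We obtain the bound $Cv+\sqrt v$ with $v=\sum_t\E[\1_{\Omega_0}w_t\delta_t^2]$, and Lemma \ref{drift} bounds $v$.
\end{proof}

\begin{lem}\label{design}
Assume A, C and Id, and put $B_t(\beta)=\widetilde U_t(\beta)-\widetilde U_t(\beta^*)$. For $K$ large enough, with probability tending to $1$, we have for all $\gamma\in\mathcal A\times\mathcal B$
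\begin{align}
\sum_{t\in I_n}\1_{G_t}\big(|\alpha-\alpha^*+B_t(\beta)|\wedge1\big)&\ge\cc\,n|\gamma-\gamma^*|,\label{des1}\\
\sum_{t,t+1\in I_n}\1_{G_t\cap G_{t+1}}\big(|B_{t+1}(\beta)-B_t(\beta)|\wedge1\big)&\ge\cc\,n|\beta-\beta^*|.\label{des2}
\end{align}
\end{lem}
\begin{proof}
Let $\mathcal K$ be the compact set of $(\rho,u,v)$ with $0\le\rho\le\mathrm{diam}(\mathcal A\times\mathcal B)$, $u^2+|v|^2=1$ and $\beta^*+\rho v\in\mathcal B$. On $\mathcal K$ define
$$
W_t=u+\sum_{j\ge2}k_jX_{t-j},\qquad k_j=\int_0^1v\cdot\partial_\beta b_j(\beta^*+r\rho v)\,dr,
$$
and let $\widetilde W_t$ be the same sum restricted to $j<t$. If $\gamma=\gamma^*+\rho(u,v)$, then $\alpha-\alpha^*+B_t(\beta)=\rho\widetilde W_t$. Since $\rho$ is bounded, $|\rho\widetilde W_t|\wedge1\ge\cc\rho(|\widetilde W_t|\wedge1)$.

By Lemma \ref{basic}, $\E\sup_{\mathcal K}|W_t-\widetilde W_t|\to0$. The ergodic theorem in $\mathcal C(\mathcal K)$ (Straumann, 2005, Theorem 2.2.1) then gives, uniformly on $\mathcal K$ and in probability,
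$$
\frac1{|I_n|}\sum_{t\in I_n}\1_{G_t}(|\widetilde W_t|\wedge1)\longrightarrow\E[\1_{G_0}(|W_0|\wedge1)].
$$
By Id, $\E W_0^2=u^2+\sigma_X^2\sum k_j^2>0$ at every point of $\mathcal K$. The continuous function $\E[|W_0|\wedge1]$ thus has a positive minimum on $\mathcal K$. It differs from the above limit by at most $\P(G_0^c)$, and \eqref{des1} follows for $K$ large.

For \eqref{des2}, take $u=0$ and repeat the argument with $W_{t+1}-W_t=\sum_{j\ge1}(k_{j+1}-k_j)X_{t-j}$, where $k_1=0$. This variable is not a.s.\ zero because $(k_j)\neq0$.
\end{proof}

\begin{lem}\label{scalelem}
Let $\epsilon_n=n^{-1}\sum_{t\in I_n}(1+|X_t|)|\widehat S_t-S_t|$. If $\epsilon_n\log^2n\to0$ and $\widehat\alpha_n\to\alpha^*$ in probability, then
$$
\frac{\widehat a_{1,n}}{a_1^*}-1=\frac1{|I_n|}\sum_{t\in I_n}(|\xi_t|-1)+\oP(n^{-1/2})+\OP(\epsilon_n\log^2n).
$$
\end{lem}
\begin{proof}
Since $a_1^*\alpha^*>0$, the sign in \eqref{scale} is correct with probability tending to $1$. The maps $y\mapsto1/(|y|\vee h)$ and $y\mapsto|y|/(|y|\vee h)$ are $h^{-2}$-Lipschitz. Replacing $\widehat S_t$ by $S_t$ therefore changes each sum in \eqref{scale} by at most $n\epsilon_n\log^2n$. After this replacement the ratio is $|a_1^*|\sum\omega_t|\xi_t|/\sum\omega_t$, where $\omega_t=|S_t|/(|S_t|\vee h)$. The weight $\omega_t$ is $\F_{t-1}$-measurable, and $\|\omega_0-1\|_2\to0$ because $S_0\ne0$ a.s. Hence $\sum\omega_t=|I_n|(1+\oP(1))$ and, by orthogonality, $\sum(\omega_t-1)(|\xi_t|-1)=\oP(\sqrt n)$.
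\end{proof}

\subsection{Proofs of the upper bounds}
\begin{proof}[Proof of Theorem \ref{short}]
Here $\nu=1$, the intercept $p$ is a constant $\alpha$, and $\|R_t\|_2\le Ct^{d-1/2}$. Note that $nr_n\ge1$. Let $\vartheta^\circ$ be a grid point nearest to $(s^*,\alpha^*,\beta^*)$. Then $(z^\circ)^2\le1/n$ and $\E|D^\circ_t|\le C/n+Ct^{d-1/2}$, so Lemma \ref{expo} gives $\mathcal L_n(\vartheta^\circ)=\OP(nr_n)$.

Fix $K$ large. For $C_1>0$ let $\Omega_n$ be the event on which \eqref{des1} holds and
$$\sum_{t\in I_n}\1_{G_t}\ge n/2,\qquad\sum_{t\in I_n}|R_t|\le C_1nr_n,\qquad\mathcal L_n(\vartheta^\circ)\le C_1nr_n .$$
Then $\liminf_n\P(\Omega_n)$ is arbitrarily close to $1$ for $C_1$ large. Put $\Psi(\vartheta)=nz^2+n|\gamma-\gamma^*|$. On $\Omega_n\cap\{\widehat\vartheta_n=\vartheta\}$ we have
$$\mathcal L_n(\vartheta)\le C_1nr_n\qquad\mbox{and}\qquad J_n(\vartheta)\ge\cc\Psi(\vartheta)-C_1nr_n .$$
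By Lemma \ref{expo} and Markov's inequality, this event has probability at most $\exp(CC_1nr_n-\cc\Psi(\vartheta))$. The meshes of the grid were chosen so that $\sum_{\vartheta\in\mathcal G_n}\exp(-\cc\Psi(\vartheta)/2)$ is bounded uniformly in $n$. Therefore
$$
\P\big(\Omega_n\cap\{\Psi(\widehat\vartheta_n)>x\,nr_n\}\big)\le C\exp\big((CC_1-\cc x/2)\,nr_n\big).
$$
The right side tends to $0$ as $x\to\infty$, uniformly in $n$. Hence $\widehat\gamma_n-\gamma^*=\OP(r_n)$.

Next, $|\widehat S_t-S_t|\le|\widehat\gamma_n-\gamma^*|(1+Z_t)+|R_t|$, so $\epsilon_n=\OP(r_n)$ by the Cauchy--Schwarz inequality. If $d<0$, then $r_n\log^2n=o(n^{-1/2})$. Lemma \ref{scalelem} and the central limit theorem give \eqref{CLT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Put $\rho_n=(\log^2n/n)^{1/\nu}$. We may suppose $\varepsilon$ small.

{\bf 1. The unobserved past is almost a polynomial.} We have $R_t=\sum_{k\ge0}b_{t+k}(\beta^*)X_{-k}$. For $t\in I_n$, replacing $b_{t+k}(\beta^*)$ by $\varphi(t+k)$ causes an error $O(1/n)$ in $\mathbb L^2$. Consider the Bernstein ellipse of parameter $e^\kappa$ around $[\kappa n,n]$. It lies in $\{\Re\zeta\ge\kappa n/2\}$, because $\cosh\kappa\le1/(1-\kappa)$. Inside it, $|\varphi(\zeta+k)|\le C(n+k)^{d-1}$. By Bernstein's bound (Trefethen, 2013, Theorem 8.1), the $i$-th Chebyshev coefficient of $\varphi(\cdot+k)$ is at most $Ce^{-\kappa i}(n+k)^{d-1}$ in modulus. By orthogonality of the $X_{-k}$,
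$$
\sum_{k\ge0}\varphi(t+k)X_{-k}=\sum_{i\ge0}\zeta_iT_i(t),\qquad\|\zeta_i\|_2\le Ce^{-\kappa i}n^{d-1/2},
$$
with $\F_0$-measurable $\zeta_i$. Define $p^*=\alpha^*+\sum_{i\le m}\zeta_iT_i$ and $E_t=p^*(t)-\alpha^*-R_t$. Since $e^{-\kappa m}\le1/n$,
\begin{equation}\label{approx}
\max_{t\in I_n}\|E_t\|_2\le C/n .
\end{equation}
Let $\Omega_0$ be the event $\sum_i|\zeta_i|\le\frac12\min(1,\mathrm{dist}(\alpha^*,\partial\mathcal A))$. Then $\P(\Omega_0)\to1$, and we work on $\Omega_0$.

{\bf 2. A bound for the fitted volatility.} Rounding $s^*$, $\beta^*$ and the coefficients of $p^*$ gives an $\F_0$-measurable point $\vartheta^\circ\in\mathcal G_n$ with $(z^\circ)^2\le1/n$ and $\E[\1_{\Omega_0}|D_t^\circ|]\le Cm/n$. By part 2 of Lemma \ref{expo}, $\mathcal L_n(\widehat\vartheta_n)\le\mathcal L_n(\vartheta^\circ)=\OP(\log n)$. Summing part 1 of that lemma over the grid gives
$$\cc J_n(\widehat\vartheta_n)\le\lambda\mathcal L_n(\widehat\vartheta_n)+\log|\mathcal G_n|+\OP(1).$$
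As $\log|\mathcal G_n|=O(\log^2n)$, we get $J_n(\widehat\vartheta_n)=\OP(\log^2n)$. Put $q=\widehat p_n-p^*$ and
$$\widehat D_t=\widehat S_t-S_t=q(t)+E_t+B_t(\widehat\beta_n).$$
Using the Cauchy--Schwarz inequality when $\nu=2$, we obtain for every fixed $K$
\begin{equation}\label{fit}
\sum_{t\in I_n}\1_{G_t}(|\widehat D_t|\wedge1)=\OP(n\rho_n).
\end{equation}

{\bf 3. The parameter $\beta$.} We have $|q|\le C$ on $[\kappa n,n]$, so $|q'|\le Cm^2/n\le C\rho_n$ by Markov's inequality for polynomials. Thus
$$
|B_{t+1}(\widehat\beta_n)-B_t(\widehat\beta_n)|\wedge1\le|\widehat D_t|\wedge1+|\widehat D_{t+1}|\wedge1+|E_t|+|E_{t+1}|+C\rho_n .
$$
Now \eqref{des2}, \eqref{approx} and \eqref{fit} give $\widehat\beta_n-\beta^*=\OP(\rho_n)$.

{\bf 4. The intercept and the scale.} Since $|B_t(\widehat\beta_n)|\le|\widehat\beta_n-\beta^*|Z_t$, relation \eqref{fit} now gives
$$\sum_{t\in I_n}\1_{G_t}(|q(t)|\wedge1)=\OP(n\rho_n).$$
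Choose $\eta>0$ so small that the factor in \eqref{remez} is $O(n^{\varepsilon/4})$. Then choose $K$ such that $\P(G_0^c)<\eta/3$. With probability tending to $1$, $G_t$ fails for at most a fraction $\eta/2$ of the $t\in I_n$. The fraction of $t$ for which $G_t$ holds and $|q(t)|>n^{\varepsilon/4}\rho_n$ is $\OP(n^{-\varepsilon/4})$. In view of the bound on $q'$, with probability tending to $1$ we have $|q|\le2n^{\varepsilon/4}\rho_n$ on a subset of $[\kappa n,n]$ of relative measure at least $1-\eta$. By \eqref{remez},
$$\sup_{[\kappa n,n]}|q|=\OP(n^{\varepsilon/2}\rho_n).$$
The identity $\widehat\alpha_n-\alpha^*=R_n+E_n+q(n)$ gives the expansion of $\widehat\alpha_n$. We also get $\epsilon_n=\OP(n^{\varepsilon/2}\rho_n)$, and Lemma \ref{scalelem} gives the expansion of $\widehat a_{1,n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBS}]
The statements on $\widehat d_n$ and $\widehat c_n$ are immediate from Theorem \ref{long}. Write $d=d^*$. For either value of $\nu$ we have $\widehat a_{0,n}-a_0^*=c^*R_n+\oP(n^{d-1/2})$. For fixed $L>1$, consider the sum of martingale differences
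$$n^{1/2-d}\sum_{n\le j\le Ln}j^{d-1}X_{n-j}.$$
Its weights are $O(n^{-1/2})$, so the Lindeberg condition holds by stationarity. By the ergodic theorem and summation by parts, its conditional variance tends in probability to $\sigma_X^2\int_1^Lx^{2d-2}dx$. The martingale central limit theorem applies (Hall and Heyde, 1980, Chapter 3). The terms with $j>Ln$ have variance $O(L^{2d-1})$, and we let $L\to\infty$.
\end{proof}

\subsection{Proofs of the lower bounds}
Both lower bounds are proved by reproducing the observed sample under a second parameter, with a slightly modified noise. The following lemma is a form of the Hellinger process bound for total variation (Jacod and Shiryaev, 2003, Chapter V).

\begin{lem}\label{perturb}
Assume A and F, and let $t_0=t_0(n)\le0$. Let $\xi'_t=\xi_t$ for $t\le t_0$, and $\xi_t'=A_t\xi_t+B_t$ for $t_0<t\le n$, where $A_t\ne0$ and $B_t$ are $\F_{t-1}$-measurable. Let $X'$ be the stationary solution with parameter $\theta_n$ up to time $t_0$, continued by \eqref{larch} with parameter $\theta_n$ and noise $\xi'$. Suppose that $X'_t=X_t$ for $1\le t\le n$ and that
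\begin{equation}\label{cost}
\sum_{t_0<t\le n}1\wedge\big((A_t-1)^2+B_t^2\big)\longrightarrow0\quad\mbox{in probability}.
\end{equation}
Then $d_{TV}(\P_{\theta_n}^n,\P^n_{\theta^*})\to0$.
\end{lem}
\begin{proof}
The sample $(X'_1,\ldots,X'_n)$ is a function of $(\xi'_t)_{t\le n}$, and this function has law $\P^n_{\theta_n}$ when applied to $(\xi_t)_{t\le n}$. So it suffices to compare the laws of the two noise sequences.

As $A_t\ne0$, the two sequences generate the same filtration. Given the past, $\xi_t'$ has the density $f_t(x)=|A_t|^{-1}f((x-B_t)/A_t)$. By F,
$$H_t^2:=1-\int\sqrt{ff_t}\le C\big(1\wedge((A_t-1)^2+B_t^2)\big).$$
Fix $\eta\in(0,1)$. Replace $(A_t,B_t)$ by $(1,0)$ from the first $t$ at which $\sum_{s\le t}H_s^2>\eta$. By \eqref{cost} this modifies $\xi'$ with probability tending to $0$, and afterwards $\sum H_t^2\le\eta$. The product $\prod_t\big[\sqrt{(f/f_t)(\xi'_t)}\big/(1-H_t^2)\big]$ has mean $1$. The Hellinger affinity of the two laws is therefore at least $1-\eta$, and their total variation distance is at most $\sqrt{2\eta}$.
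\end{proof}

For Theorem \ref{lowshort} we must check that small volatilities are not too frequent. Write $a_j=a_j(\theta^*)$, and choose $\varrho<1$ such that $|b_j|+|\partial_\beta b_j|\le C\varrho^j$ on $\mathcal B$. For $t>s$ put
$$
F_s(t)=a_0+\sum_{u\le s}a_{t-u}X_u,\qquad V_s^{(k)}=\max_{1\le i\le k}|F_s(s+i)|,\qquad Y_s=1+\sum_{j\ge0}\varrho^j|X_{s-j}| .
$$

\begin{lem}\label{small}
For a GLARCH$(p,q)$ process under A, there is $\omega>0$ such that $\P(|M_0|\le x)\le Cx^\omega$ for all $x>0$. Moreover $\E[Y_0/V_0^{(2)}]<\infty$.
\end{lem}
\begin{proof}
Let $k_0=\max(p,q)+1$. The recursion satisfied by the $a_j$ gives
$$F_s(s+k_0)-\sum_{j=1}^qd_jF_s(s+k_0-j)=a_0P(1)\ne0,$$
so $V_s^{(k_0)}\ge\cc$. We argue by downward induction on $k$.

We have $F_s(s+i)=F_{s-1}(s+i)+a_iX_s$ and $F_{s-1}(s)=M_s$. Given $\F_{s-1}$, the event $\{V_s^{(k)}\le x\}$ confines $X_s$ to an interval of length $2x/|a_1|$. On this event $V_{s-1}^{(k+1)}\le|M_s|+x+C|X_s|$. If $V_{s-1}^{(k+1)}\ge2x$, then \eqref{dens} gives
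\begin{equation}\label{step}
\P(V_s^{(k)}\le x\,|\,\F_{s-1})\le1\wedge\big(Cx/V_{s-1}^{(k+1)}\big),
\end{equation}
and otherwise this bound is trivial. So a power bound for $\P(V^{(k+1)}_0\le x)$ implies one for $\P(V^{(k)}_0\le x)$. As $V_s^{(1)}=|M_{s+1}|$, the first claim follows.

Next consider the $\F_{s-1}$-measurable variable
$$
O_s=a_2F_s(s+1)-a_1F_s(s+2)=a_0(a_2-a_1)+\sum_{j\ge1}(a_2a_{j+1}-a_1a_{j+2})X_{s-j}.
$$
Its coefficients do not all vanish, since otherwise $a_j=a_1\neq0$ for all $j\ge1$. Either $O_s$ is a non-zero constant, or we can condition on the past of its first non-zero lag and use \eqref{dens}. In both cases $\P(|O_s|\le x)\le\E[1\wedge(Cx/|M_0|)]\le Cx^{\omega'}$ for some $\omega'>0$.

Let $2\le k<k_0$, and suppose that $\E[Y_0(V_0^{(k+1)})^{-1-\eta}]<\infty$ for some $\eta>0$. This holds when $k+1=k_0$. On $\{V_s^{(k)}\le x\}$ with $x\le1$, we have $|O_s|\le Cx$ and $|a_1X_s|\le1+|F_{s-1}(s+1)|$, whence $Y_s\le CY_{s-1}$. By \eqref{step}, H\"older's inequality and $\|Y_0\|_2<\infty$,
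$$
\E\big[Y_s\1_{V_s^{(k)}\le x}\big]\le Cx\,\E\Big[\frac{Y_{s-1}}{V_{s-1}^{(k+1)}}\1_{|O_s|\le Cx}\Big]\le Cx\,\big(\E[Y_{s-1}\1_{|O_s|\le Cx}]\big)^{\eta/(1+\eta)}\le Cx^{1+\eta'}
$$
for some $\eta'>0$. Hence $\E[Y_0(V_0^{(k)})^{-1-\eta'/2}]<\infty$, and the induction reaches $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowshort}]
Let $(X^\circ,M^\circ)$ be the stationary solution with parameter $\theta_n$ and noise $\xi$. By orthogonality,
$$\|M_0^\circ-M_0\|_2\le o(1)+\sigma_\xi\Big(\sum_{j\ge1}a_j^2(\theta_n)\Big)^{1/2}\|M_0^\circ-M_0\|_2,$$
so $\|X_0^\circ-X_0\|_2\to0$ by \eqref{stat}. Put $X'_t=X_t^\circ$ for $t\le0$ and $X'_t=X_t$ for $t\ge1$. For $t\ge1$, the corresponding volatility with parameter $\theta_n$ is $M_t'=a_{1,n}(S_t+D_t'+D_t'')$, where
$$
D'_t=\alpha_n-\alpha^*+\sum_{j\ge2}(b_j(\beta_n)-b_j(\beta^*))X_{t-j},\qquad D_t''=\sum_{j\ge t}b_j(\beta_n)(X^\circ_{t-j}-X_{t-j}).
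$$
As in Lemma \ref{basic}, $M'_t\ne0$ a.s. We apply Lemma \ref{perturb} with $t_0=0$, $A_t=M_t/M_t'$ and $B_t=0$. We have
$$
1\wedge(A_t-1)^2\le C\big((a_{1,n}-a_1^*)^2+1\wedge(D'_t/S_t)^2+1\wedge(D_t''/S_t)^2\big).
$$
The first term sums to $o(1)$ over $1\le t\le n$.

For the second term, put $V=\max(|M_{t-1}|,|U_t|)$, which is comparable to $V^{(2)}_{t-2}$. By \eqref{dens}, the density of $S_t$ given $\F_{t-2}$ is at most $C/V$ on $[-V/2,V/2]$. Also $\int1\wedge(D/y)^2dy=4|D|$, and $1\wedge(D/y)^2\le2|D|/V$ for $|y|>V/2$. As $D'_t$ is $\F_{t-2}$-measurable and $|D'_t|\le C|\gamma_n-\gamma^*|Y_{t-2}$, Lemma \ref{small} gives
$$\E[1\wedge(D_t'/S_t)^2]\le C\,\E[|D'_t|/V]\le C|\gamma_n-\gamma^*|=o(1/n).$$

For the third term, let $x_t=\|D''_t\|_2\le C\varrho^t\|X_0^\circ-X_0\|_2$. Its mean is at most $\P(|S_t|\le\sqrt{x_t})+x_t\le Cx_t^{\omega/2}+x_t$. This sums to $o(1)$, and \eqref{cost} holds.
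\end{proof}

\begin{proof}[Proof of Theorem \ref{lowlong}]
Multiplying $a_0$ by a constant multiplies $X$ by the same constant. We may therefore take $a=1$ and $a_n=1+\eta$, with $\eta=O(n^{d-1/2-\varepsilon})$. We shall multiply the volatility by $1+\eta$ in the remote past, and bring this factor back to $1$ in a way that leaves almost no trace on the sample.

{\bf 1. A renewal equation.} The sequence $u_k=(k+1)^{d-1}$, $k\ge0$, is a Hausdorff moment sequence with $u_0=1$. Define $(\pi_j)$ by $\sum_{k\ge0} u_kz^k=(1-\sum_{j\ge1}\pi_jz^j)^{-1}$. By a theorem of Kaluza (1928) and Horn (1970), $(\pi_{j+1})_{j\ge0}$ is then also a Hausdorff moment sequence. Hence $(\pi_j)$ is non-increasing, and $\pi_j=\Pi(j)$ for $j\ge2$ with $\Pi$ completely monotone on $(1,\infty)$.

As $\sum u_kz^k\sim\Gamma(d)(1-z)^{-d}$ when $z\uparrow1$, we have $\sum\pi_j=1$. Karamata's Tauberian theorem shows that $\sum_{i>j}\pi_i\sim Cj^{-d}$. Repeated use of the monotone density theorem (Bingham {\it et al.}, 1987, Section 1.7) gives
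\begin{equation}\label{Pi}
(-1)^l\Pi^{(l)}(x)\sim C_l\,x^{-1-d-l}\quad(x\to\infty),\qquad C_l>0,\quad l\ge0 .
\end{equation}
For $k\ge1$ we have $a_k-\sum_{j<k}\pi_ja_{k-j}=c\,\1_{k=1}$. Whatever the intercept, the second equation in \eqref{larch} therefore implies
\begin{equation}\label{renew}
M_{t+1}=cX_t+\sum_{j\ge1}\pi_jM_{t+1-j}.
\end{equation}

{\bf 2. Moments of $M_t$ and $1/M_t$.} Fix $r\ge4$ with $r(1/2-d)>4d$. Let $M^{(T)}$ be the solution obtained by replacing $\xi_t$ with $0$ for $t<-T$. By the Volterra expansion, $M_t^{(T)}\to M_t$ in $\mathbb L^2$. Burkholder's inequality gives $\|M_t^{(T)}-1\|_r\le C|c|\sup_{s<t}\|M_s^{(T)}\|_r$. For small $|c|$ these norms are thus bounded by $2$, and $\|M_0\|_r<\infty$. A second use of Burkholder's inequality shows that, for any interval of integers $I$ and any constants $k_s$,
\begin{equation}\label{avg}
\Big\|\sum_{s\in I}k_s(M_s-1)\Big\|_r\le C\max_s|k_s|\Big(\sum_u\Big(\sum_{s\in I,\,s>u}(s-u)^{d-1}\Big)^2\Big)^{1/2}\le C\max_s|k_s|\,|I|^{d+1/2}.
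\end{equation}
Suppose also that $|c|\sup|\xi_0|\le\pi_1/2$. Then \eqref{renew} shows by induction that $M^{(T)}>0$, so $M\ge0$. For every $J\ge1$, \eqref{renew} now gives
$$M_{t+1}\ge\tfrac12\pi_J\sum_{j=1}^JM_{t+1-j}.$$
By \eqref{Pi} and \eqref{avg}, $\P(M_0<\cc J^{-d})\le CJ^{-r(1/2-d)}$. Our choice of $r$ gives $\E M_0^{-4}<\infty$. The smallness conditions on $c$ in this step define $\overline c$.

{\bf 3. An adapted cutoff.} Let $N=\lceil n^{1+\varepsilon}\rceil$, $k=\lceil3/\varepsilon\rceil$ and $i_0=\lceil3/(1/2-d)\rceil$. Fix $1=x_0>x_1>\cdots>x_{i_0+1}=1/2$. Let $\psi_0$ be a Lipschitz function equal to $1$ on $[1,\infty)$ and to $0$ on $(-\infty,x_1]$. For $1\le i\le i_0$ let $\phi_i\ge0$ be a non-zero Lipschitz function vanishing outside $(x_{i+1},x_i)$, and put $\psi_i(x)=\phi_i(x)(x^{-1-d-l})_{0\le l<k}\in\R^k$.

For $s\le-N/2$ put $v(s)=(N^{d+l}\Pi^{(l)}(-s))_{0\le l<k}$, so that $|v(s)|\le CN^d|s|^{-1-d}$. With sums over $s\le-N/2$, define
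$$
y_0=\sum_sv(s)\psi_0(-s/N)M_s,\qquad\Gamma_i=\sum_sv(s)\psi_i(-s/N)^\top,\qquad\widehat\Gamma_i=\sum_sv(s)\psi_i(-s/N)^\top M_s .
$$
Then $y_0=\OP(1)$, and $\widehat\Gamma_i-\Gamma_i=\OP(N^{d-1/2})$ by \eqref{avg}. By \eqref{Pi}, $\Gamma_i$ converges to the product of $\mathrm{diag}((-1)^lC_l)$ and the Gram matrix of the functions $x^{-1-d-l}$ for the weight $\phi_i$. This limit is invertible.

For $i=1,\ldots,i_0$ in turn, let $z_i=-\Gamma_i^{-1}y_{i-1}$ if this vector has norm at most $\log n$, and $z_i=0$ otherwise. Then let $y_i=y_{i-1}+\widehat\Gamma_iz_i$. With probability tending to $1$, $y_i=(\Gamma_i-\widehat\Gamma_i)\Gamma_i^{-1}y_{i-1}$ for all $i$. Hence $z_i=\OP(1)$ and $y_{i_0}=\OP(N^{-3})$. Finally set
$$
\chi_s=\psi_0(-s/N)+\sum_{i=1}^{i_0}z_i\cdot\psi_i(-s/N),\qquad\Lambda_s=1+\eta\chi_s .
$$
We have $\chi_s=1$ for $s\le-N$ and $\chi_s=0$ for $s\ge-N/2$, and $\Lambda_s\in[1/2,3/2]$ for large $n$. Each $\chi_s$ is a function of $(M_u)_{u<s}$, so it is $\F_{s-2}$-measurable. With $\Xi=C(1+\sum|z_i|)=\OP(1)$,
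\begin{equation}\label{chi}
|\chi_t-\chi_s|\le\Xi\,\Big(1\wedge\frac{|t-s|}N\Big),\qquad\sum_{s\le-N/2}v(s)\chi_sM_s=y_{i_0}=\OP(N^{-3}).
\end{equation}

{\bf 4. The modified path.} Put $M'_t=\Lambda_tM_t$ for $t\le1$ and $X'_t=X_t$ for $t\ge1$. Define $X'_t$ for $t\le0$ and $M'_t$ for $t\ge2$ by requiring $(X',M')$ to satisfy \eqref{renew}. Up to time $t_0=-N-1$, the pair $(X',M')$ equals $(1+\eta)(X,M)$, the stationary solution with intercept $1+\eta$. The sequence $1+\eta+\sum_ja_jX'_{t-j}$ also satisfies \eqref{renew} with input $X'$, and it agrees with $M'_t$ for $t\le t_0$. So it equals $M'_t$ for all $t$. It remains to check \eqref{cost} for $\xi'_t=X'_t/M'_t$.

For $-N\le t\le0$, equation \eqref{renew} gives $\xi'_t=A_t\xi_t+B_t$ with the $\F_{t-1}$-measurable coefficients
$$
A_t=\frac{\Lambda_{t+1}}{\Lambda_t},\qquad B_t=\frac1{c\Lambda_tM_t}\sum_{j\ge1}\pi_j(\Lambda_{t+1}-\Lambda_{t+1-j})M_{t+1-j}.
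$$
By \eqref{chi}, $|A_t-1|\le2|\eta|\Xi/N$ and $|B_t|\le C|\eta|\Xi\,Q_t/M_t$, where $Q_t=\sum_j\pi_j(1\wedge(j/N))M_{t+1-j}$. By \eqref{Pi}, $\|Q_t\|_4\le CN^{-d}$. Since $\E M_0^{-4}<\infty$, these times contribute $\OP(\eta^2N^{1-2d})=\oP(1)$ to \eqref{cost}.

For $1\le t\le n$ we have $B_t=0$ and $A_t=M_t/M'_t$. The difference $K_t=M'_t-M_t$ satisfies $K_1=0$ and, for $t\ge2$,
$$
K_t=K_t^0+\sum_{j=1}^{t-2}\pi_jK_{t-j},\qquad K_t^0=\eta\sum_{s\le-N/2}\Pi(t-s)\chi_sM_s .
$$
In particular $K_t$ is $\F_{t-2}$-measurable, so $M'_t\ne0$ a.s.\ by \eqref{dens}. Taylor's formula and \eqref{Pi} give
$$
\Pi(t-s)=N^{-d}\sum_{l<k}\frac{(t/N)^l}{l!}\,v_l(s)+O\big(n^k|s|^{-1-d-k}\big).
$$
By \eqref{chi}, $\max_{t\le n}|K_t^0|=\OP(N^{-3}+(n/N)^k)=\OP(n^{-3})$. As $\sum\pi_j=1$, it follows that $\max_{t\le n}|K_t|=\OP(n^{-2})$. Moreover $\min_{1\le t\le n}M_t\ge n^{-1/2}$ with probability tending to $1$, because $\E M_0^{-4}<\infty$. These times therefore contribute $\OP(n^{-2})$ to \eqref{cost}, and Lemma \ref{perturb} completes the proof.
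\end{proof}

\begin{proof}[Proof of Corollary \ref{corlow}]
Let $\theta_i$ be the coordinate under consideration, $\mathbf e_i$ the corresponding unit vector and $v_n$ the rate to be excluded. In part 2 the parameter is $\theta=a_0$. Theorems \ref{lowshort} and \ref{lowlong} provide $\eta_n\to0$ with $v_n\eta_n\to\infty$ and $d_{TV}(\P^n_\theta,\P^n_{\theta+\eta_n\mathbf e_i})\to0$ at every interior point $\theta$. Put $G_n(\theta)=\P_\theta^n(|\widehat\theta_{i,n}-\theta_i|<\eta_n/2)$, extended by $0$ outside the parameter set. Then
$$G_n(\theta)+G_n(\theta+\eta_n\mathbf e_i)\le1+o(1).$$
Tightness at $\theta$ implies $G_n(\theta)\to1$. Suppose that $G_n\to1$ on a bounded set $E$ of positive measure. By dominated convergence and continuity of translations in $\mathbb L^1$, the integral over $E$ of each term on the left tends to $|E|$. This gives $2|E|\le|E|$, a contradiction.
\end{proof}

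\end{document}
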